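\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\begin{document}

\title{\textbf{Instability of peakons for the Fornberg-Whitham equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The solitary wave of greatest height of the Fornberg-Whitham equation
has the same peaked profile as the Degasperis-Procesi peakon. Using the Liapunov
function of the latter, we prove that the Fornberg-Whitham wave is orbitally
unstable in $L^p$ for every $1\le p\le\infty$. The instability already occurs among
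smooth solutions that do not break. The periodic peaked waves are exponentially
unstable if and only if their period exceeds an explicit critical value.
\end{abstract}

\section{Introduction}

The Fornberg-Whitham (FW) equation
\begin{equation}\label{FW0}
u_t+uu_x+(1-\partial_x^2)^{-1}u_x=0,\qquad x\in\R,\ t>0,
\end{equation}
was proposed by Whitham \cite{W67} in 1967 as a shallow water model that allows
waves both to break and to peak; see also \cite{FW}. It is sometimes called the
Burgers-Poisson equation \cite{FS}. Smooth solutions may break in finite time, and
they then continue as global entropy solutions \cite{FS,GN,HO}. A survey is given
in \cite{Ho}. The smooth solitary waves have speeds $1<c<4/3$, and their family
ends at the wave of greatest height
\begin{equation}\label{peakon}
u(t,x)=\tfrac43\,e^{-\frac12|x-\frac43t|}.
\end{equation}

This wave is much older than the peakons of the Camassa-Holm (CH) and
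Degasperis-Procesi (DP) equations, but its stability has remained undecided.
Constantin and Strauss \cite{CS} proved that CH peakons are orbitally stable in
$H^1$. Lin and Liu \cite{LL} proved that DP peakons are orbitally stable in $L^2$
for data with nonnegative momentum; see also \cite{Ka,KM}. For the FW equation,
which is not integrable, the computations in \cite{HO} indicate that many smooth
periodic waves are stable. Recently Deng, Lafortune and Liu \cite{DLL} proved
orbital stability of the smooth solitary waves for a range of speeds. They left
the peakon open, even at the spectral level.

Two kinds of instability are known for peaked waves of related models. The first
is linear or spectral instability \cite{GP,LP}. The second is nonlinear growth of
the slope of a perturbation at the crest \cite{NP,NPW}. Neither implies that the
shape of the wave changes, since the orbitally stable CH peakon has both. Our aim
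is to show that the wave (\ref{peakon}) does lose its shape.

Writing the solution of (\ref{FW0}) as
$\frac43u(\frac23t,\frac12x-\frac23t)$, we obtain
\begin{equation}\label{FW}
u_t+\partial_x\Big(\frac12u^2-u+3Ku\Big)=0,\qquad K=(4-\partial_x^2)^{-1}.
\end{equation}
We study (\ref{FW}) on $\T_\ell=\R/2\ell\mathbb Z$ and on $\T_\infty=\R$. The
peaked waves are now the steady solutions
\[
\varphi(x)=\frac{\cosh(\ell-|x|)}{\cosh\ell}\quad(|x|\le\ell<\infty),\qquad
\varphi(x)=e^{-|x|}\quad(\ell=\infty).
\]
The case $\ell=\infty$ is (\ref{peakon}). Let $\ell_*\approx3.92$ be the unique
positive zero of
\begin{equation}\label{Delta}
\Delta(\ell)=4\sinh^2\ell-\ell\sinh\ell\cosh\ell-3\ell^2 .
\end{equation}

Our main result is the following.

\begin{theorem}[Instability]\label{th1}
Let $\ell_*<\ell\le\infty$. There are $\lambda\in(0,\frac12]$ and a nonzero
continuous function $\psi\in L^2\cap L^\infty$ with the following property. For
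each $R>0$ there are $\ep_0,C>0$ such that, if
\[
\ep:=\Big|\int(u_0-\varphi)\psi\,dx\Big|>0,\qquad
\|u_0-\varphi\|_{L^1}\le R\ep,\qquad\|u_0-\varphi\|_{L^\infty}\le\frac12,
\]
then the entropy solution of (\ref{FW}) with $u(0)=u_0$ satisfies
\begin{equation}\label{main}
\inf_{\xi}\|u(t)-\varphi(\cdot-\xi)\|_{L^p}\ge C^{-1}\ep e^{\lambda t},\qquad
\|u(t)-\varphi\|_{L^1}\le C\ep e^{\lambda t}
\end{equation}
for all $1\le p\le\infty$ and all $t\ge0$ with $\ep e^{\lambda t}\le\ep_0$. In
particular, $\varphi$ is orbitally unstable in every $L^p$.
\end{theorem}

The restriction on the period cannot be relaxed.

\begin{theorem}[Short periods]\label{th2}
Let $0<\ell\le\ell_*$. For each $\eta>0$ there are $\ep_0,C>0$ such that every
entropy solution with $\|u_0-\varphi\|_{L^\infty}\le\frac12$ satisfies
\[
\|u(t)-\varphi\|_{L^1}\le Ce^{\eta t}\|u_0-\varphi\|_{L^1}
\quad\text{as long as}\quad e^{\eta t}\|u_0-\varphi\|_{L^1}\le\ep_0 .
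\]
\end{theorem}

The instability of (\ref{peakon}) does not require shocks. It is therefore
independent of how solutions are continued after breaking.

\begin{theorem}[Instability without breaking]\label{th3}
Let $\ell=\infty$. There are $\ep_1,c,C>0$ such that for every small $\ep>0$
equation (\ref{FW}) has a solution $u\in C([0,t_\ep];H^\infty(\R))$, where
$t_\ep=\lambda^{-1}\log(\ep_1/\ep)$, with
\[
\|u(0)-\varphi\|_{H^1\cap L^1}\le C\ep,\qquad
\inf_\xi\|u(t_\ep)-\varphi(\cdot-\xi)\|_{L^2}\ge c,
\]
and $|u_x|\le4$ on $[0,t_\ep]\times\R$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} applies to $u_0=\varphi\pm\ep h$ for every $h\in C_c^\infty$
outside the hyperplane $\int h\psi\,dx=0$. These solutions leave a fixed
neighborhood of the orbit of $\varphi$ at time $\lambda^{-1}\log(1/\ep)+O(1)$.
\end{remark}

The usual approach to instability of solitary waves is that of \cite{GSS,BSS}. It
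needs a smooth family of waves through the given one, a Hessian with a spectral
gap, and a conserved energy. Here the family stops at $\varphi$, the essential
spectrum of the Hessian reaches zero, and shocks destroy the conservation laws.
Linearizing in $L^2$ does not help either. The nonlinearity loses a derivative,
and on the line the growing mode that we find is not square integrable.

We start instead from the idea of Lin and Liu \cite{LL}. The DP equation conserves
\[
E_2(u)=\int(u^2-3uKu)\,dx,\qquad E_3(u)=\int u^3\,dx .
\]
They express these quantities through the extreme values of $v=Ku$ and integrals
of the square of $g=v_{xx}\pm3v_x+2v$, the sign being chosen on each interval of
monotonicity. Now (\ref{FW}) is the Hamiltonian equation
$u_t=\partial_x(\frac12E_2-\frac16E_3)'(u)$, so the same construction describes
its energy near $\varphi$. On the line it gives the second variation
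\[
q(w)=\int(1-\varphi)g^2\,dx-12z(0)^2,\qquad
z=Kw,\quad g=z''+3\,\mathrm{sgn}(x)z'+2z .
\]
For the DP equation, conservation of $E_2$ forces $z(0)=0$ to first order, and the
negative term disappears. The FW equation conserves $\int u^2dx$ instead, which
only gives $\int\varphi w\,dx=0$. Since the weight $1-\varphi$ vanishes at the
crest, the formula makes sense for the Dirac mass $\delta$. The perturbation
$w=\delta-\varphi$ satisfies the FW constraint and has $q(w)=-\frac1{12}$. This
is the source of the instability.

We extend the formula to every period and use it to count the unstable
eigenvalues in $L^1$. Growth is obtained from a functional of the type used in
\cite{BSS,GSS}, and the upper bound on the count is an index argument of the kind
developed in \cite{LZ}. To reach the nonlinear equation we combine Kru\v zkov's
$L^1$ estimate with an error bound in a weaker norm, which suffices because $K$ is
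smoothing. This step is close in spirit to work on the Vlasov-Poisson system
\cite{GS,Lin}.

Section 2 collects what we need about the Cauchy problem and its linearization.
Theorems \ref{th1} and \ref{th2} are proved in Section 3, and Theorem \ref{th3}
in Section 4.

\bigskip
\noindent\textit{Notation.} Function spaces and integrals are over $\T_\ell$ unless
stated otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm,
$\la\cdot,\cdot\ra$ for the integral or duality pairing, and
$\|w\|_*=\sup\{\la w,\zeta\ra:\|\zeta\|_{W^{1,\infty}}\le1\}$. We set
\[
a=1-\varphi,\qquad\tau=\tanh\ell,\qquad\sigma=1-\tau^2,
\]
so that $\tau=1$ and $\sigma=0$ on the line. Finally, $I=\T_\ell$ if
$\ell<\infty$ and $I=[-1,1]$ if $\ell=\infty$. Constants may depend on $\ell$.

\section{Preliminaries}

The operator $K$ is convolution with a function $G>0$ such that
$\|G\|_1=\frac14$, $\|G'\|_1\le\frac12$ and $G'\in L^\infty$. The skew-symmetric
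operator $B=-3\partial_xK$ has $(Bw)_x=3w-12Kw$. Hence
\begin{equation}\label{B}
\begin{gathered}
\|Bw\|_p\le\tfrac32\|w\|_p,\qquad\|Bw\|_2+\|Bw\|_\infty\le C\|w\|_1,\\
\|(Bw)_x\|_\infty\le6\|w\|_\infty,\qquad\|Bw\|_1\le C\|w\|_*,
\end{gathered}
\end{equation}
the last bound by duality. From $\varphi''=\varphi-2\tau\delta$ and
$\varphi'^2=\varphi^2-\sigma$ we get
\begin{equation}\label{phi}
\varphi^2=\frac\sigma2+4\tau G,\qquad
3K\varphi=\varphi-\frac12\varphi^2+\frac\sigma4 .
\end{equation}
Thus $\varphi$ is a Lipschitz steady solution of (\ref{FW}).

An entropy solution is a function $u\in C([0,\infty);L^1)$, bounded on bounded
time intervals, that satisfies Kru\v zkov's inequalities \cite{Kr} for
$u_t+(\frac12u^2-u)_x=F$ with $F=Bu$. We use two known results. The periodic case
of the first is written in \cite{HO} for one period, whose value plays no role.

\begin{lemma}[\cite{GN,HO}]
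For $u_0\in L^1\cap L^\infty$ there is a unique entropy solution of (\ref{FW})
with $u(0)=u_0$.
\end{lemma}

\begin{lemma}[\cite{HT,Ho}]\label{strong}
For $u_0\in H^s(\R)$, $s>3/2$, there is a unique maximal solution
$u\in C([0,T^*);H^s)$. If $T^*<\infty$, then $u_x$ is unbounded on
$[0,T^*)\times\R$.
\end{lemma}

A strong solution solves the linear equation $u_t+(bu)_x=Bu$ with the Lipschitz
coefficient $b=\frac12u-1$. If $u_0\in L^1$, it therefore stays in $L^1$ and
coincides with the entropy solution.

\begin{lemma}\label{kruzkov}
Let $u$ be an entropy solution, $w=u-\varphi$ and $0\le s<t$. Then
\begin{equation}\label{contr}
\|w(t)\|_1\le\|w(s)\|_1+\int_s^t\|Bw(t')\|_1\,dt',
\end{equation}
and $\|w\|_1$ and $\|u\|_\infty$ grow on $[s,t]$ by a factor of at most
$e^{3(t-s)/2}$. If $|u|\le2$ up to time $t$, then $u_x(t)\le4+1/t$. If in addition
$u_0'\le4$, then $u_x(t)\le4$.
\end{lemma}

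\begin{proof}
Regard $F=Bu$ and $B\varphi$ as given sources. Then (\ref{contr}) is
Kru\v zkov's estimate. The growth bounds follow from it, the maximum principle,
(\ref{B}) and Gronwall's inequality. If $|u|\le2$, then $F_x\le12$. The slope
bounds are Oleinik's estimate: in the viscous approximation with source $F$, the
slope lies below any supersolution of $p'=12-p^2$ that dominates it initially.
Both $4+1/t$ and $4$ are supersolutions.
\end{proof}

The perturbation $w=u-\varphi$ satisfies
\begin{equation}\label{w}
w_t=(Lw)_x-\tfrac12(w^2)_x,\qquad Lw=aw-3Kw .
\end{equation}
Let $\Phi_t$ be the flow of $\dot x=-a(x)$. For $x\ne0$ we have
$\Phi_t'(x)=a(\Phi_t(x))/a(x)$ and $e^{-|t|}\le\Phi_t'\le e^{|t|}$. The equation
$w_t=(aw)_x$ is solved by the group $P(t)$ defined by
$\la P(t)w,\zeta\ra=\la w,\zeta\circ\Phi_t\ra$. By a change of variables, $P(t)$
is isometric on $L^1$ and on $L^2(a\,dx)$, and has norm at most $e^{|t|/2}$ on
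$L^2$.

By (\ref{B}), the operator $\partial_xL=\partial_xa+B$ generates a $C_0$ group
$S(t)$ on each of $L^1$, $L^2$ and $\cX=L^1\cap L^2(a\,dx)$, given by the same
Duhamel series. Since $B$ is skew-symmetric,
\begin{equation}\label{L2}
\|S(t)w\|_2\le e^{|t|/2}\|w\|_2 .
\end{equation}

Let $\cH$ consist of all $w\in H^{-1}$ whose restriction to
$\T_\ell\setminus\{0\}$ is a function in $L^2(a\,dx)$. It is a Hilbert space
containing $\cX$, $L^2$ and $\delta$, with norm and bounded symmetric form
\[
\|w\|_\cH^2=\int_{x\ne0}aw^2dx+\la w,Kw\ra,\qquad
q(w,\tilde w)=\int_{x\ne0}aw\tilde w\,dx-3\la w,K\tilde w\ra .
\]
We write $q(w)=q(w,w)$. Let $\cH_0$ be the closed subspace on which
$\la w,\varphi\ra=0$ and, if $\ell<\infty$, also $\la w,1\ra=0$.

If $\zeta\in L^2$ and $a\zeta\in H^1$, then $a\zeta$ vanishes at $0$, and cutting
off near $0$ gives $q(w,\zeta)=\la w,L\zeta\ra$. Also
$q(w,\delta)=-3\la w,G\ra$. Put
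\[
\chi=\varphi-\tfrac23\tau\delta .
\]
Then (\ref{phi}) yields, for all $w\in\cH$,
\begin{equation}\label{special}
q(w,\varphi')=0,\qquad q(w,\chi)=-\frac\sigma2\la w,1\ra,\qquad
q(w,1)=\Big\la w,\frac14-\varphi\Big\ra .
\end{equation}
On the line the second formula means $q(w,\chi)=0$, and the third is omitted. We
have $\varphi'\in\cH_0$ and $S(t)\varphi'=\varphi'$. On the other hand
$\chi\notin\cH_0$, because $\la\chi,1\ra=\frac43\tau$ on the circle and
$\la\chi,\varphi\ra=\frac13$ on the line. In both cases
$q(\chi)=-\frac23\sigma\tau\le0$, and $\chi$ is $q$-orthogonal to $\cH_0$.

\begin{lemma}\label{conserved}
Let $w(t)=S(t)w_0$ with $w_0\in\cX$. Then $q(w(t))$ is constant, and
\begin{equation}\label{virial}
\frac d{dt}\la w,\zeta\ra=-q(w,\zeta'),\qquad\zeta\in H^1 .
\end{equation}
In particular $\la w,\varphi\ra$ is constant, and so is $\la w,1\ra$ if
$\ell<\infty$.
\end{lemma}

\begin{proof}
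Since $Lw\in C(\R;L^2)$, we have $w\in C^1(\R;H^{-1})$, and (\ref{virial})
follows. With $z=Kw$,
\[
\frac d{dt}\la w,Kw\ra=-2\int(aw-3z)z_x\,dx=-2\int awz_x\,dx .
\]
Since $P(t)$ is unitary on $L^2(a\,dx)$, the derivative of $\int aw^2dx$ is
$2\int aw\,Bw\,dx=-6\int awz_x\,dx$. Hence $q(w)$ is constant.
\end{proof}

\begin{lemma}\label{split}
For each $\eta>0$, the spectrum of $\partial_xL$ on $L^1$ in
$\{\mathrm{Re}\,\lambda\ge\eta\}$ consists of finitely many eigenvalues of finite
algebraic multiplicity. Let $E_\eta$ be the corresponding real spectral subspace.
On the complementary spectral subspace, $\|S(t)\|\le C_\eta e^{\eta t}$ for
$t\ge0$.
\end{lemma}

\begin{proof}
These conclusions hold for any semigroup whose essential growth bound is at most
zero \cite[Section V.3]{EN}. It thus suffices to show that $S(t)$ is a compact
perturbation of an operator of norm at most $1+Ct$.

The operator $V(t)=P(-t)S(t)$ solves $V'=B(t)V$ with $B(t)=P(-t)BP(t)$. The
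kernel of $B(t)-B$ is
\[
3G'(x-y)-3\Phi_t'(x)\,G'\big(\Phi_t(x)-\Phi_t(y)\big).
\]
As an element of $L^1(dx)$ it is continuous in $(t,y)$. On the line it tends to
zero as $|y|\to\infty$, locally uniformly in $t$, by dominated convergence and
the fact that $\Phi_t'\to1$ at infinity. Its values for varying $y$ therefore
form a relatively compact subset of $L^1$. So $B(t)-B$ is compact and norm
continuous in $t$. By Duhamel's formula $V(t)-e^{tB}$ is compact.

On the circle $B$ is itself compact, and so is $e^{tB}-1$. On the line
$e^{tB}-1$ is convolution with a function whose Fourier transform is
$\exp(-3it\xi/(4+\xi^2))-1$. This has $H^1$ norm $O(t)$, so the function has
$L^1$ norm $O(t)$. As $P(t)$ is an isometry, the claim follows.
\end{proof}

The last lemma of this section compares the nonlinear and linear flows.

\begin{lemma}\label{approx}
For each $T\ge1$ there are $\ep_T\in(0,1)$ and $C_T$ with the following property.
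Let $u=\varphi+w$ be an entropy solution with $\|w(0)\|_\infty\le\frac12$ and
$n:=\|w(0)\|_1\le\ep_T$. Then $|u|\le2$ on $[0,T]$, $\|w(T)\|_\infty\le\frac12$,
and $\rho(t)=w(t)-S(t)w(0)$ satisfies
\[
\|\rho(t)\|_1\le C_Tn,\qquad\|\rho(t)\|_*\le C_Tn^{3/2},\qquad0\le t\le T .
\]
\end{lemma}

\begin{proof}
The first bound on $\rho$ is clear from Lemma \ref{kruzkov}. If $w_x\le M$, then
averaging over $[x-d,x]$ and $[x,x+d]$ gives $|w(x)|\le\|w\|_1/d+Md/2$ for
$d\le2\ell$. Thus
\begin{equation}\label{interp}
\|w\|_\infty\le\tfrac32(M\|w\|_1)^{1/2}\qquad\text{if }\|w\|_1\le4\ell^2M .
\end{equation}
As long as $|u|\le2$, Lemma \ref{kruzkov} allows $M=5+1/t$, so that
\begin{equation}\label{sup}
\|w(t)\|_\infty\le C_T(n/t)^{1/2}.
\end{equation}
If $\|w(s)\|_\infty\le\frac12$, then $|u|\le\frac32e^{1/4}<2$ on $[s,s+\frac16]$.
For small $\ep_T$ the right side of (\ref{sup}) is at most $\frac12$ when
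$t\ge\frac16$. By induction in steps of length $\frac16$, both $|u|\le2$ and
(\ref{sup}) hold on $(0,T]$.

For $\zeta\in W^{1,\infty}$ we test (\ref{w}) and its linearization against the
Lipschitz function $\zeta\circ\Phi_{t-s}$ and subtract:
\[
\la\rho(t),\zeta\ra=\int_0^t\Big(\la B\rho(s),\zeta\circ\Phi_{t-s}\ra
+\frac12\la w(s)^2,(\zeta\circ\Phi_{t-s})'\ra\Big)ds .
\]
Here $\|B\rho\|_1\le C\|\rho\|_*$, and $\|w(s)\|_2^2\le C_Ts^{-1/2}n^{3/2}$ by
(\ref{sup}). Gronwall's inequality gives the second bound.
\end{proof}

\section{Proof of instability}

We begin with the quadratic version of the identities of \cite{LL}, extended to
all periods. On each of the intervals $(-\ell,0)$ and $(0,\ell)$, where $\varphi$
is monotone, put
\[
\omega=\frac{\varphi'}{\varphi},\qquad\alpha=\omega+\frac1\omega,\qquad
\beta=\frac2\omega-\omega .
\]
For $w\in\cH$ and $z=Kw$, define on these intervals
\[
p=z'-\alpha z,\qquad g=p'-\beta p .
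\]
On the line $\omega=-\mathrm{sgn}\,x$, and $g$ is the function of the
Introduction.

\begin{lemma}\label{identity}
Let $w\in\cH$. If $\ell<\infty$, assume that $z(\ell)=0$. Then
\begin{equation}\label{id}
q(w)=\int ag^2\,dx-6\Big(\tau+\frac1\tau\Big)z(0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
From $\omega'=1-\omega^2$ we obtain
\[
\alpha'=4-\alpha^2,\qquad
\Big(\frac a\omega\Big)'=a\Big(2-\frac1{\omega^2}\Big)-1 .
\]
The first relation gives $w=-(p'+\alpha p)$ and
$p^2=z'^2+4z^2-(\alpha z^2)'$. The second gives
\[
a(w^2-g^2)=\frac{3a}\omega(p^2)'+3a\Big(2-\frac1{\omega^2}\Big)p^2
=3\Big(\frac{ap^2}\omega\Big)'+3p^2 .
\]
Therefore
\[
aw^2-3(z'^2+4z^2)=ag^2+3\Big(\frac{ap^2}\omega-\alpha z^2\Big)'.
\]
We integrate over the two intervals. The left side gives $q(w)$. Since $a$ is
comparable to $|x|$ near $0$, the Cauchy-Schwarz inequality shows that
\begin{equation}\label{log}
|z'(x)|\le C\|w\|_\cH\big(1+\big|\log|x|\big|\big)^{1/2}\qquad\text{near }0 .
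\end{equation}
Hence $ap^2/\omega\to0$ at $0$, while $\alpha(0\pm)=\mp(\tau+1/\tau)$. This
produces the last term of (\ref{id}).

On the line there is no contribution from infinity, since $z\in H^2$ away from
$0$. On the circle let $s=x-\ell$. Then $\omega=\tanh s$, $z=O(s)$ and
\[
z'-\frac zs=\frac1s\int_0^ss'z''(\ell+s')\,ds'=o(|s|^{1/2}).
\]
So $p=o(|s|^{1/2})$, and both $ap^2/\omega$ and $\alpha z^2$ vanish at the trough.
\end{proof}

\begin{lemma}\label{index}
(i) Every subspace of $\cH$ on which $q\le0$ has dimension at most three.

(ii) If $q(w)>0$ for all nonzero $w$ in a closed subspace of $\cH$, then
$q(w)\ge c\|w\|_\cH^2$ on that subspace for some $c>0$.
\end{lemma}

\begin{proof}
(i) Suppose that $q(w)\le0$, that $z(0)=0$, and that $z(\ell)=0$ if $\ell<\infty$.
Then $g=0$ by (\ref{id}). On each interval the solutions of this second order
equation are spanned by $\varphi'$ and $\varphi\varphi'$. Since $z(0)=0$,
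\begin{equation}\label{null}
z=c_\pm\,a\varphi'\qquad\text{for }0<\pm x<\ell .
\end{equation}
On the line we have imposed one linear condition and are left with at most two
dimensions. On the circle we have imposed two conditions, and $c_+=c_-$ because
$z$ is $C^1$ at $\ell$. In both cases the total is at most three.

(ii) The map $w\mapsto z|_I$ is compact from $\cH$ to $H^1(I)$, by (\ref{log}) and
the $H^2$ bound away from $0$. We claim that $q(w)+C\|z\|_{H^1(I)}^2$ is
equivalent to
\[
\|w\|_\cH^2=q(w)+4\int(z'^2+4z^2)\,dx
\]
for large $C$. On the circle this is evident. On the line, for $x_1>0$,
\[
\int_{x_1}^\infty p^2dx\le p(x_1)^2+\int_{x_1}^\infty g^2dx,\qquad
\int_1^\infty(z'^2+4z^2)\,dx=\int_1^\infty p^2dx+2z(1)^2 .
\]
Average the first relation over $x_1\in[\frac12,1]$, argue in the same way for
$x<0$, and use (\ref{id}). This proves the claim.

It follows that $q$ is weakly lower semicontinuous. If $\|w_n\|_\cH=1$ and
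$q(w_n)\to0$ in the given subspace, then every weak limit is zero. Compactness
and the claim give $w_n\to0$, a contradiction.
\end{proof}

Next we determine when $q$ has a negative direction in $\cH_0$. Expanding
(\ref{Delta}),
\[
\Delta(\ell)=\frac12\sum_{n\ge2}\frac{4-n}{(2n)!}(2\ell)^{2n}.
\]
So $\ell^{-8}\Delta$ decreases strictly from $+\infty$ to $-\infty$, and
$\Delta<0$ exactly when $\ell>\ell_*$.

\begin{lemma}\label{negative}
(i) If $\ell\le\ell_*$, then $q\le0$ on $\spn\{1,\chi\}$.

(ii) If $\ell_*<\ell\le\infty$, there are $Y\in H^1$ and $c>0$ such that $y=Y'$
belongs to $\cX\cap\cH_0$, $q(y)<0$, and
\begin{equation}\label{coercive}
q(w)\ge c\la w,Y\ra^2\qquad\text{for all }w\in\cH_0\text{ with }q(w,y)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell<\infty$. By (\ref{phi}) and (\ref{special}), the matrices of $q$ on the
pairs $(\chi,1)$ and $(\chi,\delta)$ are
\[
\begin{pmatrix}-\frac23\sigma\tau&-\sigma\ell\\[2pt]
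-\sigma\ell&\frac\ell2-2\tau\end{pmatrix},\qquad
\begin{pmatrix}-\frac23\sigma\tau&-\frac\sigma2\\[2pt]
-\frac\sigma2&-\frac{3(1+\tau^2)}{8\tau}\end{pmatrix}.
\]
Their determinants are $\frac13\sigma^2\Delta(\ell)$ and $\frac12\sigma\tau^2$.
This proves (i), and shows that $q$ is negative definite on
$\spn\{\chi,\delta\}$.

If $\ell_*<\ell<\infty$, then $q$ has one positive and one negative direction on
$\Pi=\spn\{1,\chi\}$. Choose $y_0\in\delta+\Pi$ that is $q$-orthogonal to $\Pi$.
Then $y_0\in\cH_0$ by (\ref{special}). Since $\Pi\oplus\R y_0$ contains a negative
definite plane, $q(y_0)<0$. On the line take $y_0=\delta-\varphi\in\cH_0$. As
$y_0=\frac13\delta-\chi$, we have $q(y_0)=\frac19q(\delta)=-\frac1{12}$.

The functions $d_n=(x\log n)^{-1}\mathbf 1_{[n^{-2},n^{-1}]}$ have integral one
and satisfy $\int ad_n^2dx\le1/\log n$. Hence $d_n\to\delta$ in $\cH$. Replace
$\delta$ by $d_n$ in $y_0$, and on the line add $n^{-1}\mathbf 1_{[n,2n]}$. The
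resulting functions have integral zero and tend to $y_0$ in $\cH$. We restore
orthogonality to $\varphi$ by adding small multiples of a fixed test function of
integral zero. For large $n$ this gives a bounded $y\in\cH_0$ with $q(y)<0$ and
$\int y\,dx=0$, which decays exponentially if $\ell=\infty$. So $y=Y'$ with
$Y\in H^1$.

Suppose that $w\in\cH_0$, $q(w,y)=0$ and $q(w)\le0$. The vectors
$\chi,\varphi',y,w$ are mutually $q$-orthogonal, so $q\le0$ on their span. The
first three are linearly independent, and Lemma \ref{index}(i) gives
$w\in\spn\{\chi,\varphi',y\}$. The two conditions on $w$ then force
$w\in\R\varphi'$. By Lemma \ref{index}(ii), (\ref{coercive}) holds when $w$ is
also orthogonal to $\varphi'$ in $\cH$. Neither side changes when a multiple of
$\varphi'$ is added to $w$, since $\la\varphi',Y\ra=-\la\varphi,y\ra=0$.
\end{proof}

We can now describe the unstable spectrum completely.

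\begin{lemma}\label{spectrum}
If $\ell\le\ell_*$, then $\partial_xL$ on $L^1$ has no spectrum in the open right
half-plane. If $\ell_*<\ell\le\infty$, its spectrum there is a single
algebraically simple eigenvalue $\lambda\in(0,\frac12]$. The eigenfunction $f$
belongs to $\cX$, and $q(f)=0$.
\end{lemma}

\begin{proof}
Let $w\in E_\eta$. Then $S(-t)w$ decays exponentially in $L^1$ as $t\to\infty$, so
Duhamel's formula gives
\begin{equation}\label{duh}
w=\int_0^\infty P(s)BS(-s)w\,ds .
\end{equation}
The integral also converges in $L^2(a\,dx)$, by (\ref{B}). Thus
$E_\eta\subset\cX$, and $S(-t)w\to0$ in $\cX$ because $E_\eta$ has finite
dimension. By Lemma \ref{conserved}, $E_\eta\subset\cH_0$ and $q=0$ on $E_\eta$.

Since $\varphi'\notin E_\eta$ and $\chi\notin\cH_0$, the sum
$\spn\{\chi,\varphi'\}+E_\eta$ is direct, and $q\le0$ on it. Lemma \ref{index}(i)
gives $\dim E_\eta\le1$. If $\ell\le\ell_*$, then $q\le0$ even on
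$\spn\{1,\chi,\varphi'\}+E_\eta$, so $E_\eta\subset\spn\{1,\chi,\varphi'\}$. The
only integrable functions of mean zero in this span are the multiples of
$\varphi'$. Hence $E_\eta=\{0\}$ for all $\eta>0$.

Let $\ell>\ell_*$, and put $w(t)=S(t)y\in\cH_0$ and $J(t)=\la w(t),Y\ra$. Write
$w=\mu y+w_1$ with $q(w_1,y)=0$. Then $\mu$ is continuous and $\mu(0)=1$. Since
$\la y,Y\ra=0$, we have $J=\la w_1,Y\ra$. Conservation of $q$ and
(\ref{coercive}) give
\[
(\mu^2-1)\,|q(y)|=q(w_1)\ge cJ^2 .
\]
Thus $\mu\ge1$ at all times, and by (\ref{virial})
\[
J'=-q(w,y)=\mu\,|q(y)|\ge c'(1+|J|),\qquad J(0)=0 .
\]
So $J$ grows exponentially. Since $J\le\|Y\|_\infty\|w\|_1$, Lemma \ref{split}
shows that $E_\eta\ne\{0\}$ for small $\eta$. There is therefore exactly one
unstable eigenvalue $\lambda$, and it is real and simple.

If $\lambda>\frac12$, the integral (\ref{duh}) for $w=f$ converges in $L^2$. Then
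$S(t)f=e^{\lambda t}f$ contradicts (\ref{L2}).
\end{proof}

For $\ell>\ell_*$ we normalize $\|f\|_1=1$ and write the spectral projection as
$w\mapsto\la w,\psi\ra f$ with $\psi\in L^\infty$. Then $\la f,\psi\ra=1$,
$\la\varphi',\psi\ra=0$, and for $t\ge0$
\begin{equation}\label{linear}
\big\|S(t)w-e^{\lambda t}\la w,\psi\ra f\big\|_1
\le Ce^{\lambda t/2}\big\|w-\la w,\psi\ra f\big\|_1 .
\end{equation}

\begin{lemma}\label{psi}
The function $\psi$ belongs to $L^2$ and is uniformly H\"older continuous with
exponent $\lambda/2$. In particular it tends to zero at infinity if
$\ell=\infty$.
\end{lemma}

\begin{proof}
The reflected function $\tilde f(x)=f(-x)$ satisfies
$S(t)\tilde f=e^{-\lambda t}\tilde f$. We have $L\tilde f\in L^2$ and
$(L\tilde f)'=-\lambda\tilde f\in L^1$, so $L\tilde f$ is bounded and nonzero.
Conservation of $q$ gives
$\la w,L\tilde f\ra=e^{-\lambda t}\la S(t)w,L\tilde f\ra$ for $w\in\cX$. Letting
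$t\to\infty$ and using (\ref{linear}), we find
$L\tilde f=\la f,L\tilde f\ra\psi$. Hence $\psi\in L^2$.

Taking adjoints in $S(t)=P(t)+\int_0^tS(t-s)BP(s)\,ds$, applying the result to
$e^{-\lambda t}\psi$ and letting $t\to\infty$, we get
\[
\psi=-\int_0^\infty e^{-\lambda s}(B\psi)\circ\Phi_s\,ds .
\]
Since $B\psi$ is bounded and Lipschitz, the $C^{\lambda/2}$ norm of
$(B\psi)\circ\Phi_s$ is $O(e^{\lambda s/2})$. This proves the H\"older bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $w=u-\varphi$, $m(t)=\la w(t),\psi\ra$ and $\theta=\lambda/4$. Let $T\ge1$.
Suppose that at some time $s$ we have $\|w(s)\|_\infty\le\frac12$ and
$n=\|w(s)\|_1\le\ep_T$. We apply Lemma \ref{approx} from that time. Mollifying
$\psi$ at the scale $d=n^{1/2}$ gives
\[
|\la\rho,\psi\ra|\le Cd^{\lambda/2}\|\rho\|_1+Cd^{\lambda/2-1}\|\rho\|_*
\le C_Tn^{1+\theta}.
\]
Also $\|B\rho\|_1\le C_Tn^{3/2}$ by (\ref{B}). With (\ref{linear}) we obtain, for
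$0\le t\le T$,
\begin{gather}
|m(s+t)-e^{\lambda t}m(s)|\le C_Tn^{1+\theta},\label{step1}\\
\|Bw(s+t)-e^{\lambda t}m(s)Bf\|_1
\le Ce^{\lambda t/2}\|w(s)-m(s)f\|_1+C_Tn^{3/2},\label{step2}
\end{gather}
where $C$ does not depend on $T$. Set $\Lambda=e^{\lambda T}$. Inserting
(\ref{step2}) into (\ref{contr}) gives
\[
\|w(s+T)\|_1\le\frac3{2\lambda}\Lambda|m(s)|
+\big(1+C\Lambda^{1/2}+C_Tn^{1/2}\big)n .
\]
Fix $T$ so large that $2+C\Lambda^{1/2}\le\Lambda/4$. Then for small $n$
\begin{equation}\label{step3}
\|w(s+T)\|_1\le\Lambda\Big(\frac3{2\lambda}|m(s)|+\frac n4\Big).
\end{equation}

We may assume $R\ge6/\lambda$. Let $m_j=m(jT)$ and $n_j=\|w(jT)\|_1$. We claim
that, if $\ep_0$ is small and $\ep\Lambda^j\le\ep_0$, then
\[
\|w(jT)\|_\infty\le\tfrac12,\qquad n_j\le R|m_j|,\qquad|m_j|\le2\ep\Lambda^j .
\]
This is true for $j=0$. Assume it up to $j$. The first bound for $j+1$ is part of
Lemma \ref{approx}. By (\ref{step1}),
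$m_{i+1}=\Lambda m_i\big(1+O((\ep\Lambda^i)^\theta)\big)$ for $i\le j$. The errors
form a geometric series, so
\[
m_{j+1}=\Lambda^{j+1}m_0\big(1+O((\ep\Lambda^j)^\theta)\big),
\]
which gives the third bound. Finally, (\ref{step3}) gives
$n_{j+1}\le\frac12R\Lambda|m_j|\le R|m_{j+1}|$. This proves the claim.

Between the times $jT$ we use (\ref{step1}) and Lemmas \ref{kruzkov} and
\ref{approx}. With $A=\ep e^{\lambda t}\le\ep_0$, we obtain
\begin{equation}\label{growth}
|u|\le2,\qquad\|w(t)\|_1\le CA,\qquad
m(t)=e^{\lambda t}m(0)\big(1+O(A^\theta)\big).
\end{equation}

It remains to show that this growth is not a translation. Write
$\varphi_\xi=\varphi(\cdot-\xi)$ with $|\xi|\le\ell$. We may assume that
$\|u(t)-\varphi_\xi\|_p\le A$, since otherwise there is nothing to prove. Then
\[
c\min\{|\xi|,1\}\le\|\varphi_\xi-\varphi\|_{L^1(I)}\le CA .
\]
For small $\ep_0$ this gives $|\xi|\le CA$, and hence
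$\|u(t)-\varphi_\xi\|_1\le CA$. Since $\la\varphi',\psi\ra=0$, Lemma \ref{psi}
yields
\[
\la\varphi_\xi-\varphi,\psi\ra
=-\int_0^\xi\la\varphi',\psi(\cdot+s)-\psi\ra\,ds=O(A^{1+\lambda/2}).
\]
By (\ref{growth}), $|\la u(t)-\varphi_\xi,\psi\ra|\ge A/2$ if $\ep_0$ is small. On
the line $\psi$ tends to zero at infinity, so the complement of a fixed bounded
interval contributes at most $A/4$ to this pairing. In either case the $L^1$ norm
of $u(t)-\varphi_\xi$ over a fixed bounded interval is at least
$A/(4\|\psi\|_\infty)$. H\"older's inequality now gives (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemmas \ref{split} and \ref{spectrum}, $\|S(t)\|\le C_\eta e^{\eta t/2}$ on
$L^1$. With $s$ and $n$ as above, (\ref{contr}) and Lemma \ref{approx} give
\[
\|w(s+T)\|_1\le\big(1+C_\eta e^{\eta T/2}+C_Tn^{1/2}\big)n\le e^{\eta T}n
\]
if $T$ is fixed large and $n$ is small. Moreover $\|w(s+T)\|_\infty\le\frac12$. We
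iterate this, and use Lemma \ref{kruzkov} at intermediate times.
\end{proof}

\section{Proof of instability without breaking}

In this section $\ell=\infty$. We perturb $\varphi$ along the growing mode, with
the sign that lowers the front of the crest. We first need the shape of the mode
there.

\begin{lemma}\label{shape}
The function $f$ is smooth on $(0,\infty)$, and it decays exponentially at
$+\infty$ with all its derivatives. After replacing $(f,\psi)$ by $(-f,-\psi)$ if
necessary,
\[
-f(x)\asymp x^{\lambda-1},\qquad f(x)+f'(x)\asymp x^{\lambda-2}
\qquad\text{as }x\downarrow0,
\]
where $\asymp$ means that the ratio lies between two positive constants.
\end{lemma}

\begin{proof}
With $z=Kf$, the triple $(z,z',Lf)$ is a bounded solution on $(0,\infty)$ of the
linear system
\[
z''=4z-f,\qquad(Lf)'=\lambda f,\qquad f=(Lf+3z)/a .
\]
Its coefficients converge exponentially as $x\to\infty$. The limiting system has
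exponents $-k$, where $k^3+\lambda k^2-k-4\lambda=0$. This cubic has a root
$k_0\in(1,2)$. The other two roots have negative sum and positive product, hence
negative real parts. So the solutions that are bounded at $+\infty$ form a
one-dimensional space.

Put $k_n=k_0+n$. Substitution shows that this space is spanned by the solution
with
\[
f=\sum_{n\ge0}c_ne^{-k_nx},\qquad z=\sum_{n\ge0}\frac{c_n}{4-k_n^2}e^{-k_nx},
\]
where $c_0=1$ and
\[
\Big(1+\frac\lambda{k_n}+\frac3{k_n^2-4}\Big)c_n=c_{n-1},\qquad n\ge1 .
\]
All $c_n$ are positive, and $c_n\asymp n^{-\lambda}$. Therefore
$\sum c_ne^{-k_nx}\asymp x^{\lambda-1}$ and
$\sum(k_n-1)c_ne^{-k_nx}\asymp x^{\lambda-2}$ as $x\downarrow0$.

It remains to exclude the zero multiple of this solution. In that case $z(0)=0$.
Since $q(f)=0$, (\ref{null}) holds. Now $3K\varphi'=a\varphi'$ and
$3K\chi=a|\varphi'|$, so $f\in\spn\{\varphi',\chi\}$. As $f\in L^1$, it would be
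a multiple of $\varphi'$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Throughout, $w=u-\varphi$, $z=Kw$, $r=u+u_x$ and $A=\ep e^{\lambda t}\le\ep_1$.

\medskip
\emph{Step 1. The data.} Consider data with
\begin{equation}\label{data}
\|w(0)-\ep f\|_1\le\nu\ep,\qquad\|w(0)\|_\infty\le\tfrac12,\qquad u_0'\le4 .
\end{equation}
For small $\nu$ we have $m(0)=\ep(1+O(\nu))$, and Theorem \ref{th1} applies with
$R=4$. By (\ref{growth}), Lemma \ref{kruzkov} and (\ref{interp}), there is
$C_0\ge1$, independent of small $\nu,\ep_1,\ep$, such that
\begin{equation}\label{apriori}
|u|\le2,\qquad u_x\le4,\qquad12|z|+3|z_x|\le C_0A,\qquad|w|\le C_0A^{1/2}
\end{equation}
on $[0,t_\ep]$. By Lemma \ref{shape} we can fix $x_0\in(0,\frac1{10}]$ with
\begin{equation}\label{x0}
f+f'\ge200(|f|+C_0)\qquad\text{on }(0,2x_0].
\end{equation}
The numbers $\nu$ and $\ep_1$ will be chosen next, and $\ep$ last.

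Choose $x_1\in(0,x_0]$ and a Schwartz function $h$ with $h(x)=f(x+x_1)$ for
$x\ge0$ and
\[
\|h-f\|_1+\|h-f\|_{W^{1,\infty}(x_0,\infty)}\le\nu/2 .
\]
Let $\mu_\ep\ge0$ be smooth and supported in $[-\ep^2,0]$, with
$\int e^x\mu_\ep\,dx=1$. The function $\varphi^\ep=\varphi*\mu_\ep$ equals
$\varphi$ for $x\ge0$, and a constant multiple $(1+O(\ep^2))\varphi$ for
$x\le-\ep^2$. It satisfies $\varphi^\ep+(\varphi^\ep)'\ge0$. Its distance from
$\varphi$ is $O(\ep^2)$ in $L^1\cap L^\infty$ and $O(\ep)$ in $H^1$. Thus
\[
u_0=\varphi^\ep+\ep h\in H^\infty
\]
satisfies (\ref{data}) for small $\ep$.

By Theorem \ref{th1} and Lemma \ref{strong}, it suffices to prove that
$u_x\ge-3$ for as long as $t\le t_\ep$ and the solution is smooth. Let
$D=\partial_t+(w-a)\partial_x$ be the derivative along characteristics. From
(\ref{FW}) and (\ref{phi}), for $x\ne0$,
\begin{align}
Dw&=-\varphi'w-3z_x,\label{Dw}\\
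Dr&=r(2u-r)-a(\varphi+\varphi')+(3-2\varphi-w)w-12z-3z_x.\label{Dr}
\end{align}
For small $\ep_1$, (\ref{apriori}) shows that characteristics cross the curves
$x=x_0$ and $x=-A^{1/3}$ only from right to left. We treat the three resulting
regions in that order.

\medskip
\emph{Step 2. The region $x\ge x_0$.} In this step $o(1)$ denotes a quantity that
can be made arbitrarily small, uniformly in $t$ and $\ep$, by taking $\nu$ and
$\ep_1$ small. Let $T\ge1$. We use (\ref{step2}) starting from time
$\max\{0,t-T\}$, together with (\ref{growth}) and (\ref{data}). If $\ep_1$ is
small in terms of $T$, this gives
\[
\|B(w-Af)\|_1\le\big(C\nu+Ce^{-\lambda T/2}+C_T\ep_1^\theta\big)A .
\]
Since $T$ is arbitrary, $\|(z-AKf)_x\|_1=o(1)A$. Hence $\|z-AKf\|_\infty=o(1)A$.

In $x\ge x_0$ the characteristics move left with speed at least $a(x_0)/2$. So
$\int\varphi\,dt\le C$ along them while they are in this region. Then (\ref{Dw})
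gives $|w|\le CA$, and therefore $|z_{xx}|\le CA$ there. By Landau's
interpolation inequality on a half-line, $|(z-AKf)_x|=o(1)A$ for $x\ge x_0$.

For $x>0$ the equations (\ref{Dw}) and (\ref{Dr}) read
\[
Dw=\varphi w-3z_x,\qquad Dr=2\varphi r+(3-2\varphi)w-12z-3z_x-(r-w)^2 .
\]
The pair $(Af,A(f+f'))$ solves their linearization, with $AKf$ in place of $z$.
So it solves these equations in $x\ge x_0$ up to errors $o(1)A+O(A^2)$. Initially
it differs there from $(w,r)$ by $O(\nu\ep)$. As long as $|r-A(f+f')|\le A$, the
term $(r-w)^2$ is $O(A^2)$. Gronwall's inequality along characteristics and a
continuity argument give
\[
|w-Af|+|r-A(f+f')|=o(1)A,\qquad x\ge x_0 .
\]
In particular $u_x=r-u\ge-3$ there. By (\ref{x0}) we can fix $\nu$ so that, for
all small $\ep_1$,
\begin{equation}\label{entry}
r>64|w|+128C_0A\qquad\text{at }x=x_0 .
\end{equation}

\medskip
\emph{Step 3. The region $-A^{1/3}\le x\le x_0$.} With $x_-=\max\{-x,0\}$, put
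\[
N=x_-+4|w|+8C_0A,\qquad H=\Big(1+\frac{x_-}{C_0A^{1/2}}\Big)^{1/8}.
\]
We claim that
\begin{equation}\label{barrier}
r>16NH
\end{equation}
in this region. At $x=x_0$ this is (\ref{entry}). At $t=0$ and
$-\ep^2\le x\le x_0$ we have $r\ge\ep(h+h')$ and
$16NH=\ep(64|h|+128C_0)+O(\ep^2)$, so (\ref{x0}) gives the claim for small $\ep$.
At the remaining initial points $r\ge1$, whereas $NH\le CA^{1/3-1/48}$ in the
whole region.

Almost everywhere along a characteristic we have $Dx_-\le x_-+|w|$,
$D|w|\le|w|+C_0A$ and $DA\le\frac12A$. With (\ref{apriori}) and $DA\ge0$, these
give
\[
DN\le\tfrac54N,\qquad DH\le\tfrac18H .
\]
Suppose that $15\le r/(NH)\le17$. Then $r$ is small, and $2u-r\ge\frac74$ if
$\ep_1$ is small. The other terms of (\ref{Dr}) are bounded below by $-2N$. Hence
\[
Dr\ge\tfrac74r-2N\ge\big(\tfrac74-\tfrac2{15}\big)r>\tfrac{11}8r .
\]
So $r/(NH)$ increases whenever it is near $16$, which proves (\ref{barrier}). In
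particular $u_x>-u\ge-2$ in this region.

\medskip
\emph{Step 4. The region $x\le-A^{1/3}$.} Here $\varphi'=\varphi$, and
\[
Dw_x=-w_x(w_x+2\varphi)+E,\qquad E=(3-\varphi)w-12z,\qquad|E|\le4C_0A^{1/2}.
\]
Put $b=A^{1/50}$ and $s=b/(a+b)$. We claim that $w_x+2s>0$.

At $t=0$ this holds because $w_x=O(\ep)$ and $2s\ge b$. On the boundary
$x=-A^{1/3}$ we have $H\ge C_0^{-1/8}A^{-1/48}\ge1/b$ for small $\ep_1$. Since
$a\le x_-$, (\ref{barrier}) gives there
\[
w_x+2s=r-w+2a-2(1-s)\ge r-|w|-\frac{2a}b>0 .
\]
Next,
\[
Ds=s(1-s)\Big(\frac\lambda{50}-\varphi+\frac{\varphi w}a\Big),\qquad
\varphi-s=(1-s)(\varphi-b).
\]
At a point where $w_x=-2s$ we therefore have
\[
D(w_x+2s)=2s(1-s)\Big(\frac\lambda{50}+\varphi-2b+\frac{\varphi w}a\Big)+E .
\]
In this region $a\ge\frac12A^{1/3}$. Thus $|w|/a\le2C_0A^{1/6}$ and
$s(1-s)\ge\frac14ab\ge\frac18A^{1/3+1/50}$. Since $\frac13+\frac1{50}<\frac12$,
the right side is positive for small $\ep_1$. So $w_x+2s$ cannot reach zero along
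a characteristic, and $u_x=\varphi+w_x>-2$.

We have shown that $-3\le u_x\le4$ everywhere. By Lemma \ref{strong} the solution
stays in $H^\infty$ up to time $t_\ep$, and (\ref{main}) gives the lower bound on
its distance from the orbit.
\end{proof}

\begin{remark}
(1) By Lemma \ref{shape} and the bound $\lambda\le\frac12$, the growing mode of
the solitary peakon is not in $L^2$. It nevertheless determines the time at which
solutions leave an $L^2$ neighborhood of the orbit.

(2) In the variables of (\ref{FW0}) the critical period is $4\ell_*\approx15.7$.
For periods up to this value, Theorem \ref{th2} excludes exponential instability.
It does not prove orbital stability for all time, since a slower drift caused by
shocks is not ruled out. That question remains open.
\end{remark}

\end{document}
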